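# Variational structures beyond gradient flows: global decompositions and non-Hamiltonian antisymmetric flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patterson, Renger and Sharma decomposed the density-flux large-deviation cost of a system out of detailed balance into dissipative and non-dissipative parts. Their decompositions hold at single states where the forces are finite and the quasipotential is differentiable. For reversible reaction networks, with neither detailed nor complex balance, we prove the decompositions for the rate functional itself. They hold along every path of finite cost, including paths on the boundary or on the singular set of the quasipotential. We require only that the increments of the quasipotential are bounded by the cost, and this condition is necessary. We then determine all flows driven by the antisymmetric force in complex-balanced mass-action networks. In square-root coordinates they are exactly the polynomial vector fields that vanish at the steady state and have a skew-symmetric linearisation there. This disproves the conjecture of the same authors that such flows are Hamiltonian.

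## 1 Introduction

For a particle system in detailed balance, the large-deviation rate functional splits into a free-energy difference and two dissipation terms. This splitting is the gradient-flow formulation of the macroscopic equation [MPR14]. Much of its usefulness comes from its validity along arbitrary paths.

Patterson, Renger and Sharma [PRS24] found an analogue without detailed balance. Given a cost $\mathcal L(\rho,j)$ of densities and fluxes and a quasipotential $V$, they split the driving force as $F=F^{\rm sym}+F^{\rm asym}$, where $F^{\rm sym}$ derives from $V$. Their main result [PRS24, Thm. 2.29] states that, for symmetric dissipation potentials, $\lambda\in[0,1]$ and $G\in\{F,F^{\rm sym},F^{\rm asym}\}$,
$$\mathcal L(\rho,j)=\mathcal L_{F-2\lambda G}(\rho,j)+\mathcal R^\lambda_G(\rho)-2\lambda\langle G(\rho),j\rangle,\qquad \mathcal R^\lambda_G(\rho)\ge0. \tag{1.1}$$
Here $\mathcal L_{F-2\lambda G}$ is the cost with a modified force and $\mathcal R^\lambda_G$ is a generalised Fisher information.

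Identity (1.1) needs $F$ to be finite and $V$ to be differentiable at $\rho$. Paths of finite cost respect neither restriction. They reach the boundary, where forces blow up, and out of equilibrium quasipotentials often have kinks [GT85]. The passage to paths is left open in [PRS24, Sec. 6]. The nature of the non-dissipative part is also left open: [PRS24, Conj. 2.38] proposes that the zero-cost velocity of $\mathcal L_{F^{\rm asym}}$ always has the form $\mathbb J(\rho)D\mathcal E(\rho)$ with $\mathbb J$ skew-symmetric. This leaves two questions.

> *When does the rate functional decompose along every path? Which dynamics can the antisymmetric force generate?*

We answer the first for reversible reaction networks and the second for complex-balanced mass-action networks.

### 1.1 Summary of results

*Global decompositions.* Let $\mathcal J(\rho,j)=\int_0^T\mathcal L(\rho,j)\,dt$. Call $V$ *dominated* if $V(\rho(T))-V(\rho(0))\le\mathcal J(\rho,j)$ for all paths. For every dominated Borel function $V$ we construct a force field $F^{\rm sym}$ that is defined at every state and does not depend on the path. Theorem 2.12 shows that all three identities (1.1) can be integrated along every path of finite cost, for every $\lambda\in[0,1]$. In particular,
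$$\mathcal J(\rho,j)=\int_0^T\big[\mathcal L_{F-2\lambda F^{\rm sym}}(\rho,j)+\mathcal R^\lambda_{F^{\rm sym}}(\rho)\big]dt+\lambda\big[V(\rho(T))-V(\rho(0))\big]. \tag{1.2}$$
Conversely, (1.2) with $\lambda=1$ implies domination.

*Scope.* The networks include the three non-quadratic models of [PRS24]: independent particles, zero-range processes with continuous rates, and complex-balanced networks. They also include all reversible mass-action networks, for which $V$ is generally unknown.

*Antisymmetric flows.* Theorem 3.1 lists, for each molecularity, all antisymmetric flows of complex-balanced mass-action networks. Already for the network with complexes $\emptyset,\mathsf A,2\mathsf A$ one obtains
$$\dot\rho=\sqrt\rho\,(1-\sqrt\rho)^2,$$
which contradicts the conjecture. The conjecture fails for bimolecular networks in every dimension, and also for a network of deficiency zero. Proposition 3.4 gives a conservative substitute.

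### 1.2 Related work

*Decompositions and FIR inequalities.* The case $\lambda=\frac12$ of (1.1) goes back to [KJZ18] for Markov chains and to [RZ21] for reaction networks. Time-integrated *inequalities* between free energy, Fisher information and rate functional (FIR inequalities) appear in [HPST20] and [RZ21]. For related approximation arguments, [PRS24] also points to [Hoe23]. From [RZ21] we take the idea of writing the Fisher informations through time-reversed rates. Under detailed balance, a chain rule for the relative entropy up to the boundary is proved in [HMS25, Prop. 6.1]. Lemma 2.7 uses a regularisation of the same kind.

*Non-smooth quasipotentials.* Domination is a standard notion of weak KAM theory [FS04]. Our chain rule rests on Preiss's principle that, at almost every point, translates of blow-ups are again blow-ups [Pre87]. See [ACP10, AM16] for related results on tangential differentiability of Lipschitz functions. Selecting a gradient by minimising the Hamiltonian is familiar from the theory of semiconcave functions [CY09].

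*Hamiltonian structures.* The conjecture is verified for independent particles and zero-range processes in [PRS24], and for open linear networks in [RS23]; see also the survey [Ren24]. We know of no earlier counterexample.

### 1.3 Notation and outline of the article

We write $s(a\mid b)=a\log(a/b)-a+b$, with $s(0\mid b)=b$ and $s(a\mid0)=\infty$ for $a>0$. We use multi-index notation and the convention $0^0=1$. A state is *positive* if all its coordinates are. Constants $C$ may change from line to line.

Section 2 proves the decompositions and Section 3 classifies the antisymmetric flows. Section 4 contains examples and Section 5 a discussion.

## 2 General theory

### 2.1 Framework

Let $\mathcal X$ be a finite set of species and $\mathcal O=[0,\infty)^{\mathcal X}$. The finite set $\mathrm R$ of reactions consists of pairs $\{r,\bar r\}$, and $\mathrm R_{\rm fw}$ contains one reaction from each pair. Reaction $r$ has source complex $\alpha^r\in[0,\infty)^{\mathcal X}$ and changes the state by $\gamma^r=\alpha^{\bar r}-\alpha^r$. Fluxes and forces lie in $\mathbb R^{\mathrm R_{\rm fw}}$ and are extended to $\mathrm R$ by $j_{\bar r}=-j_r$. We put $\Gamma j=\sum_{r\in\mathrm R_{\rm fw}}j_r\gamma^r$. Unmarked sums over $r$ run over $\mathrm R$.

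**Assumption 2.1.** The rates are
$$\kappa_r(\rho)=k_r(\rho)\prod_{x}\eta_x(\rho_x)^{\alpha^r_x},$$
where $k_r:\mathcal O\to(0,\infty)$ is continuous. Each $\eta_x:[0,\infty)\to[0,\infty)$ is continuous and non-decreasing, vanishes exactly at $0$, and satisfies $\log\eta_x\in L^1(0,1)$.

Mass action is the case of constant $k_r$ and $\eta_x=\mathrm{id}$. For zero-range processes the $\alpha^r$ are unit vectors.

For a rate vector $b\in[0,\infty)^{\mathrm R}$ define
$$L(b;j)=\inf\Big\{\sum_r s(a_r\mid b_r):\ a\in[0,\infty)^{\mathrm R},\ a_r-a_{\bar r}=j_r\Big\}.$$
If this is finite, it is attained by one-way fluxes with $a_ra_{\bar r}=b_rb_{\bar r}$. These satisfy
$$a_r\le|j_r|+\sqrt{b_rb_{\bar r}}. \tag{2.1}$$
As in [PRS24, Sec. 5], the L-function and its convex dual are
$$\mathcal L(\rho,j)=L(\kappa(\rho);j),\qquad \mathcal H(\rho,\zeta)=\sum_r\kappa_r(\rho)(e^{\zeta_r}-1).$$
We often use Young's inequality $\zeta\cdot j\le\mathcal L(\rho,j)+\mathcal H(\rho,\zeta)$ and the identity
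$$s(a\mid be^\theta)=s(a\mid b)-a\theta+b(e^\theta-1). \tag{2.2}$$

A *path* is a pair $(\rho,j)$ with $j\in L^1(0,T)$ and $\rho(t)=\rho(0)+\int_0^t\Gamma j\in\mathcal O$, for some $T>0$. Its cost is $\mathcal J(\rho,j)$. We fix a Borel set $D\subset\mathcal O$ that paths of finite cost cannot leave, for instance a stoichiometric simplex $(\rho^*+\operatorname{Ran}\Gamma)\cap\mathcal O$.

**Definition 2.2.** A Borel function $V:D\to\mathbb R$ is *dominated* if $V(\rho(T))-V(\rho(0))\le\mathcal J(\rho,j)$ for every path in $D$.

This is one half of the dynamic programming identity for large-deviation quasipotentials [PRS24, Thm. 3.7], with $D=\{V<\infty\}$. The macroscopic definition [PRS24, Def. 2.6] asks instead that $\mathcal H(\rho,\Gamma^{\mathsf T}dV)=0$ at points of differentiability. Under mild regularity, this too implies domination.

**Proposition 2.3.** *Let $D=(\rho^*+\operatorname{Ran}\Gamma)\cap\mathcal O$ with $\rho^*$ positive, and let $V$ be continuous on $D$. Suppose that, on the positive states of $D$, the function $V$ is locally Lipschitz and $\mathcal H(\rho,\Gamma^{\mathsf T}dV(\rho))\le0$ almost everywhere. Then $V$ is dominated.*

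*Proof.* Let $V_\varepsilon$ be a mollification of $V$ within $\rho^*+\operatorname{Ran}\Gamma$. By Jensen's inequality and the continuity of $\mathcal H$, we have $\mathcal H(\rho,\Gamma^{\mathsf T}dV_\varepsilon)\le o(1)$ uniformly on compact sets of positive states. Integrating Young's inequality and letting $\varepsilon\to0$ proves the claim for positive paths.

For a general path of finite cost, consider the positive path $\rho^\varepsilon=(1-\varepsilon)\rho+\varepsilon\rho^*$ with flux $(1-\varepsilon)j$. Where $\rho_x\le\rho^*_x$ we have $\eta_x(\rho_x^\varepsilon)\ge\eta_x(\rho_x)$, and elsewhere the ratio of these numbers tends to $1$ uniformly. So $\kappa_r(\rho^\varepsilon)\ge\frac12\kappa_r(\rho)$ for small $\varepsilon$. With $a$ optimal for $(\rho,j)$, this and (2.1) give
$$\mathcal L(\rho^\varepsilon,(1-\varepsilon)j)\le\sum_rs\big((1-\varepsilon)a_r\mid\kappa_r(\rho^\varepsilon)\big)\le\mathcal L(\rho,j)+C(1+|j|).$$
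The middle term converges to $\mathcal L(\rho,j)$ almost everywhere. Dominated convergence and the continuity of $V$ finish the proof. ∎

### 2.2 Forces, tilted L-functions and Fisher information at the boundary

For $\rho\in\mathcal O$ put
$$N(\rho)=\{x:\rho_x=0\},\quad \mathrm R(\rho)=\{r:\kappa_r(\rho)\kappa_{\bar r}(\rho)>0\},\quad S(\rho)=\operatorname{span}\{\gamma^r:r\in\mathrm R(\rho)\}.$$
Thus $r\in\mathrm R(\rho)$ exactly when $\alpha^r$ and $\alpha^{\bar r}$ vanish on $N(\rho)$. In particular, $\mathrm R(\rho)$ and $S(\rho)$ are constant on each *face* $\{\rho:N(\rho)=N\}$, and vectors in $S(\rho)$ vanish on $N(\rho)$.

A flux $j$ is *tangential* at $\rho$ if $j_r=0$ for all $r\notin\mathrm R(\rho)$. In that case $\Gamma j\in S(\rho)$.

**Lemma 2.4.** *Along a path of finite cost, $j(t)$ is tangential at $\rho(t)$ for almost every $t$.*

*Proof.* Take $t\in(0,T)$ at which $\dot\rho=\Gamma j$ and $\mathcal L(\rho,j)<\infty$, and let $a$ be optimal. If $x\in N(\rho(t))$, then $\rho_x$ has a minimum at $t$, so $\sum_ra_r\gamma^r_x=0$.

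If $a_r>0$, then $\kappa_r>0$, so $\alpha^r_x=0$ and $\gamma^r_x=\alpha_x^{\bar r}\ge0$. Every term of the sum therefore vanishes. Hence $a_r>0$ forces $\alpha^{\bar r}$ to vanish on $N(\rho(t))$ as well, which means $r\in\mathrm R(\rho(t))$. ∎

Forces are therefore needed only on $\mathrm R(\rho)$.

**Definition 2.5.** A *reversal* is a pair of Borel maps $p:D\to\mathbb R^{\mathcal X}$ and $\overleftarrow\kappa:D\to[0,\infty)^{\mathrm R}$ such that, at every $\rho\in D$,

- (R1) $\overleftarrow\kappa_r=\kappa_{\bar r}e^{-\gamma^r\cdot p}$ for $r\in\mathrm R(\rho)$;
- (R2) $\overleftarrow\kappa_r=0$ whenever $\kappa_r=0$;
- (R3) $\sum_r\overleftarrow\kappa_r\le\sum_r\kappa_r$.

Given a reversal, define for $r\in\mathrm R(\rho)$
$$F_r=\tfrac12\log\frac{\kappa_r}{\kappa_{\bar r}},\qquad F^{\rm sym}_r=-\tfrac12\gamma^r\cdot p,\qquad F_r^{\rm asym}=F_r-F_r^{\rm sym},$$
and let $\langle G,j\rangle=\sum_{r\in\mathrm R_{\rm fw}\cap\mathrm R(\rho)}G_rj_r$. For all $r\in\mathrm R$, set $\kappa^G_r=\kappa_{\bar r},\ \overleftarrow\kappa_{\bar r},\ \overleftarrow\kappa_r$ for $G=F,\ F^{\rm sym},\ F^{\rm asym}$ respectively. For $\lambda\in[0,1]$ define
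$$\kappa^{G,\lambda}_r=\kappa_r^{1-\lambda}(\kappa^G_r)^\lambda,\qquad \mathcal L_{F-2\lambda G}(\rho,j)=L(\kappa^{G,\lambda}(\rho);j),\qquad \mathcal R^\lambda_G=\sum_r(\kappa_r-\kappa_r^{G,\lambda}). \tag{2.3}$$

By (R1), $\kappa_r^{G,\lambda}=\kappa_re^{-2\lambda G_r}$ on $\mathrm R(\rho)$. So at a positive state with $p=dV$, these are exactly the objects of [PRS24].

**Lemma 2.6.** *Given a reversal, let $\lambda\in[0,1]$ and $G\in\{F,F^{\rm sym},F^{\rm asym}\}$. At every $\rho\in D$ we have $0\le\mathcal R_G^\lambda\le\sum_r\kappa_r$, and (1.1) holds for all tangential $j$.*

*Proof.* The upper bound is clear. The weighted arithmetic–geometric mean inequality and (R3) give $\mathcal R^\lambda_G\ge\lambda\sum_r(\kappa_r-\kappa^G_r)\ge0$.

We check (1.1) for each pair $\{r,\bar r\}$. For a pair in $\mathrm R(\rho)$, apply (2.2) with $\theta=-2\lambda G_r$ and with $\theta=-2\lambda G_{\bar r}$, add, and minimise over $a_r-a_{\bar r}=j_r$.

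For any other pair, $j_r=0$ and one of the two rates vanishes. One of the two tilted rates also vanishes; for $\lambda=1$ this uses (R2). So in both costs $a_r=a_{\bar r}=0$, and the pair contributes the sum of its two rates. The difference of the two contributions is the contribution of the pair to $\mathcal R_G^\lambda$. ∎

The case $G=F$, $\lambda=1$ does not involve the reversal and reads
$$\mathcal L(\rho,-j)=\mathcal L(\rho,j)+2\langle F(\rho),j\rangle\qquad\text{for tangential }j. \tag{2.4}$$

### 2.3 Reversed paths

**Lemma 2.7.** *Along a path of finite cost, $\langle F(\rho),j\rangle$ is integrable. The reversed path $(\rho(T-\cdot),-j(T-\cdot))$ has finite cost.*

*Proof.* For $\varepsilon\in(0,1)$ let
$$U_\varepsilon(\rho)=\sum_x\int_0^{\rho_x}\log(\eta_x(z)+\varepsilon)\,dz,\qquad g_\varepsilon(t)=\frac d{dt}U_\varepsilon(\rho(t)).$$
Along the path,
$$\kappa_re^{\gamma^r\cdot\nabla U_\varepsilon}=k_r\prod_x\eta_x^{\alpha^r_x}(\eta_x+\varepsilon)^{\alpha_x^{\bar r}-\alpha_x^r}\le k_r\prod_x(\eta_x+1)^{\alpha^{\bar r}_x}\le C.$$
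Young's inequality gives $g_\varepsilon\le\mathcal L(\rho,j)+C$, with $C$ independent of $\varepsilon$.

Since $\dot\rho_x=0$ almost everywhere on $\{\rho_x=0\}$, we have $g_\varepsilon\to g:=\sum_{x\notin N(\rho)}\dot\rho_x\log\eta_x(\rho_x)$ almost everywhere. Moreover $\int_0^Tg_\varepsilon=U_\varepsilon(\rho(T))-U_\varepsilon(\rho(0))$ stays bounded, because $\log\eta_x$ is locally integrable. Fatou's lemma, applied to $\mathcal L+C-g_\varepsilon\ge0$, shows that $g\in L^1$.

By Lemma 2.4, almost everywhere
$$2\langle F,j\rangle=\sum_{r\in\mathrm R_{\rm fw}}j_r\log\frac{k_r}{k_{\bar r}}-g,$$
and this is integrable. The second claim follows from (2.4). ∎

### 2.4 The symmetric force of a non-smooth quasipotential

In this subsection $V$ is dominated. For $\mu\in D$ put $\delta(\mu)=\frac14\min(\{1\}\cup\{\mu_x:x\notin N(\mu)\})$.

**Lemma 2.8.** *Let $\mu\in D$, $S=S(\mu)$ and $\delta=\delta(\mu)$.*

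*(i) The set $B=\{\mu+h:h\in S,\ |h|\le\delta\}$ lies in $D$, and $V$ is Lipschitz on $B$.*

*(ii) There is $C$ such that, for all $\rho\in\mathcal O$ with $|\rho-\mu|\le\delta$, all $h\in S$ with $|h|\le\delta$ and all $j$, we have $\rho+h\in\mathcal O$ and*
$$\mathcal L(\rho+h,j)\le\mathcal L(\rho,j)+C(1+|j|).$$

*Proof.* (i) Every unit vector of $S$ equals $\Gamma j$ for a tangential $j$ of bounded norm. On $B$ all rates are bounded, and those in $\mathrm R(\mu)$ are bounded away from zero. Hence a segment in $B$, run at unit speed in either direction, costs at most $C$ times its length.

(ii) Adding $h$ changes only coordinates outside $N(\mu)$, and these stay in a compact subset of $(0,\infty)$. So $\kappa_r(\rho+h)=e^{\theta_r}\kappa_r(\rho)$ with $|\theta_r|\le C$. Now use (2.1) and (2.2). ∎

We construct $p(\mu)$ from the blow-ups of $V$ along $S=S(\mu)$. Equip $C(S)$ with a metric $\mathsf d$ for locally uniform convergence. Let $\Pi$ be the nearest-point projection of $S$ onto its closed ball of radius $\delta(\mu)$, and set
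$$V_{\mu,n}(y)=n\big[V(\mu+\Pi(y/n))-V(\mu)\big],\qquad y\in S,\ n\in\mathbb N.$$
These functions are equi-Lipschitz and vanish at $0$. Their limit points form a non-empty compact set $\operatorname{Tan}(\mu)\subset C(S)$.

For $(v,c)\in S\times\mathbb R$ let $(\sigma_{v,c}\,g)(y)=g(y+v)-c$, and define
$$\Lambda(\mu)=\big\{(v,c):\ \sigma_{\theta v,\theta c}\operatorname{Tan}(\mu)\subset\operatorname{Tan}(\mu)\text{ for all }\theta\in\mathbb R\big\}.$$
Since $\sigma_{v,c}\sigma_{v',c'}=\sigma_{v+v',c+c'}$, this is a linear subspace. If $(v,c)\in\Lambda(\mu)$, then $g(v)=c$ for every $g\in\operatorname{Tan}(\mu)$, because $\sigma_{v,c}g$ vanishes at $0$. Hence
$$c=\lim_{n\to\infty}n\,[V(\mu+v/n)-V(\mu)]. \tag{2.5}$$
So $\Lambda(\mu)$ is the graph of a linear form on a subspace $S_0\subset S$. Consequently
$$P(\mu)=\{q\in S:\ q\cdot v=c\text{ for all }(v,c)\in\Lambda(\mu)\}$$
is a non-empty affine space, parallel to the orthogonal complement of $S_0$ in $S$.

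The function $H_\mu(q)=\sum_{r\in\mathrm R(\mu)}\kappa_r(\mu)e^{\gamma^r\cdot q}$ is strictly convex and coercive on $S$. We define
$$p(\mu)=\operatorname*{argmin}_{q\in P(\mu)}H_\mu(q). \tag{2.6}$$
Equivalently, $p=p(\mu)$ is characterised by
$$p\in P(\mu)\qquad\text{and}\qquad\big(\nabla H_\mu(p),\ p\cdot\nabla H_\mu(p)\big)\in\Lambda(\mu). \tag{2.7}$$

If $V$ is Gateaux differentiable at $\mu$ along $S$, then $\operatorname{Tan}(\mu)$ consists of the derivative alone and $\Lambda(\mu)$ is its graph. In that case $p(\mu)$ is the gradient of $V$ along $S$.

**Proposition 2.9.** *Define $\overleftarrow\kappa_r$ by (R1) for $r\in\mathrm R(\rho)$ and by $0$ otherwise. Then $(p,\overleftarrow\kappa)$ is a reversal.*

*Proof.* Only (R3) and measurability need proof.

Fix $\mu$. Put $a_r=\kappa_r(\mu)e^{\gamma^r\cdot p(\mu)}$ for $r\in\mathrm R(\mu)$ and $a_r=0$ otherwise, so that $\sum_ra_r=\sum_r\overleftarrow\kappa_r(\mu)$. Let $v=\sum_ra_r\gamma^r=\nabla H_\mu(p(\mu))$. Apply domination to the path $\mu+tv$, $0\le t\le1/n$, with constant one-way fluxes $a$. By (2.5) and (2.7), letting $n\to\infty$ gives
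$$p(\mu)\cdot v\le\sum_rs(a_r\mid\kappa_r(\mu))=p(\mu)\cdot v-\sum_ra_r+\sum_r\kappa_r(\mu).$$
This is (R3).

For measurability we work on one face, so that $S$ is fixed. Each map $\mu\mapsto V_{\mu,n}\in C(S)$ is Borel, since its point evaluations are. By compactness, $(v,c)\in\Lambda(\mu)$ if and only if
$$\limsup_{n\to\infty}\ \liminf_{m\to\infty}\ \mathsf d(\sigma_{\theta v,\theta c}V_{\mu,n},V_{\mu,m})=0\qquad\text{for all }\theta\in\mathbb Q.$$
This is a Borel condition on $(\mu,v,c)$.

We use two standard facts: a Borel set with $\sigma$-compact sections has a Borel projection, and a map with Borel graph is Borel [Kec95, Thms. 18.18 and 14.12]. The set $\{(\mu,q):q\notin P(\mu)\}$ is the projection of
$$\{(\mu,q,v,c):(v,c)\in\Lambda(\mu),\ q\cdot v\ne c\},$$
whose sections in $(v,c)$ are $\sigma$-compact. It is therefore Borel. By (2.7) the graph of $p$ is Borel, and so is $p$. ∎

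A path may leave and re-enter a face infinitely often, and we have no Lipschitz bound for $V$ transversally to $S$. The next lemma replaces such a bound.

**Lemma 2.10.** *Let $(\rho,j)$ be a path of finite cost in $D$. For almost every $t$, with $\mu=\rho(t)$ and $v=\dot\rho(t)\in S(\mu)$,*
$$\sup_{h\in S(\mu),\ |h|\le\delta(\mu)/2}\big|V(\rho(t+\tau)+h)-V(\mu+\tau v+h)\big|=o(|\tau|)\qquad(\tau\to0). \tag{2.8}$$

*Proof.* Fix a face, and let $E$ be the set of times at which $\rho$ lies in it. By Lemma 2.7,
$$f=1+|j|+\mathcal L(\rho,j)+\mathcal L(\rho,-j)$$
is integrable. Almost every $t\in E$ is a Lebesgue point of $\mathbf 1_{E^c}f$ and of $\mathbf 1_Ej$, with $\dot\rho(t)=\Gamma j(t)\in S(\mu)$. Fix such a $t\in(0,T)$.

For small $\tau$, let $I$ be the interval between $t$ and $t+\tau$. We remove the motion that takes place within the face by setting, for $u\in I$,
$$b(u)=\int_u^{t+\tau}\mathbf 1_E\,\Gamma j,\qquad\tilde\rho=\rho+b+h,\qquad\tilde\jmath=\mathbf 1_{E^c}\,j.$$
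By Lemma 2.4, $b$ takes values in $S(\mu)$. By Lemma 2.8(ii), $(\tilde\rho,\tilde\jmath)$ is a path on $I$. Its endpoints are $\mu+b(t)+h\in B$ and $\rho(t+\tau)+h$.

Reparametrise it by the bi-Lipschitz clock with derivative $\mathbf 1_{E^c}+\varepsilon\mathbf 1_E$. Since $\tilde\jmath=0$ on $E$, the new path and its reversal have costs
$$\int_{I\setminus E}\mathcal L(\tilde\rho,\pm j)+\varepsilon\int_{I\cap E}\mathcal L(\tilde\rho,0)\le C\int_{I\setminus E}f+C\varepsilon,$$
again by Lemma 2.8(ii). In particular both lie in $D$. Applying domination to both and letting $\varepsilon\to0$ gives
$$\big|V(\rho(t+\tau)+h)-V(\mu+b(t)+h)\big|\le C\int_{I\setminus E}f=o(|\tau|),$$
uniformly in $h$. Finally, $b(t)=\tau v+o(|\tau|)$, and $V$ is Lipschitz on $B$. ∎

**Proposition 2.11 (chain rule).** *Along every path of finite cost in $D$, the function $V\circ\rho$ is absolutely continuous, and*
$$\frac d{dt}V(\rho(t))=p(\rho(t))\cdot\dot\rho(t)\qquad\text{for almost every }t.$$

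*Proof.* Domination, applied to pieces of the path and to their reversals, gives
$$|V(\rho(t_2))-V(\rho(t_1))|\le\int_{t_1}^{t_2}\big[\mathcal L(\rho,j)+\mathcal L(\rho,-j)\big]dt.$$
Absolute continuity follows from Lemma 2.7.

Fix a face, with subspace $S$ and set of times $E$ as before. Let $(O_k)$ be a countable base of the topology of $C(S)$, and define the Borel sets
$$E_{k,m}=\{t\in E:\ V_{\rho(t),n}\notin O_k\text{ for all }n\ge m\}.$$
Almost every $t\in E$ has three properties: (2.8) holds, $c=(V\circ\rho)'(t)$ exists, and $t$ is a density point of every $E_{k,m}$ containing it. Fix such a $t$, and put $\mu=\rho(t)$ and $v=\dot\rho(t)$. It suffices to show that $(v,c)\in\Lambda(\mu)$, since then $c=p(\mu)\cdot v$.

Suppose not. Then there are $\theta\in\mathbb R$ and $g\in\operatorname{Tan}(\mu)$ with $\tilde g=\sigma_{\theta v,\theta c}g\notin\operatorname{Tan}(\mu)$. Hence there are $k,m$ with $\tilde g\in O_k$ and $t\in E_{k,m}$. By density, we can choose $\tau_n$ with $t+\tau_n\in E_{k,m}$ and $n\tau_n\to\theta$.

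For $y$ in a bounded subset of $S$ and large $n$, the projections $\Pi$ are inactive, and (2.8) gives
$$\begin{aligned}V_{\rho(t+\tau_n),n}(y)&=n\big[V(\rho(t+\tau_n)+y/n)-V(\mu)\big]-n\big[V(\rho(t+\tau_n))-V(\mu)\big]\\&=V_{\mu,n}(y+n\tau_nv)-\theta c+o(1),\end{aligned}$$
uniformly in $y$. Along a subsequence with $V_{\mu,n}\to g$, we obtain $V_{\rho(t+\tau_n),n}\to\tilde g\in O_k$. This contradicts $t+\tau_n\in E_{k,m}$. ∎

### 2.5 Decomposing the rate functional

We can now state the main result.

**Theorem 2.12.** *Let Assumption 2.1 hold and let $V:D\to\mathbb R$ be dominated. The field $p$ in (2.6) belongs to a reversal, and it equals $dV$ at every positive state where $V$ is differentiable. For every reversal $(p,\overleftarrow\kappa)$ with this $p$, every path $(\rho,j)$ in $D$ and every $G\in\{F,F^{\rm sym},F^{\rm asym}\}$, the following hold.*

*(i) If $\mathcal J(\rho,j)<\infty$, then for all $\lambda\in[0,1]$*
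$$\mathcal J(\rho,j)=\int_0^T\mathcal L_{F-2\lambda G}(\rho,j)\,dt+\int_0^T\mathcal R^\lambda_G(\rho)\,dt-2\lambda\int_0^T\langle G(\rho),j\rangle\,dt. \tag{2.9}$$
*All three integrands are integrable and the first two are non-negative. Moreover,*
$$-2\int_0^T\langle F^{\rm sym}(\rho),j\rangle\,dt=V(\rho(T))-V(\rho(0)). \tag{2.10}$$

*(ii) If $\mathcal J(\rho,j)=\infty$, then $\int_0^T\mathcal L_{F-2\lambda G}(\rho,j)\,dt=\infty$ for all $\lambda\in[0,1)$.*

*Conversely, if a Borel function $V:D\to\mathbb R$ satisfies (i) for some reversal and all paths, then $V$ is dominated.*

*Proof.* The statements about $p$ are Proposition 2.9 and the observation preceding it.

(i) By Lemmas 2.4 and 2.6, identity (1.1) holds at almost every time, and $\mathcal R_G^\lambda(\rho)$ is non-negative and bounded. The power $\langle F,j\rangle$ is integrable by Lemma 2.7. By Proposition 2.11,
$$-2\langle F^{\rm sym},j\rangle=p\cdot\Gamma j=\frac d{dt}V(\rho)$$
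is integrable, and (2.10) holds. The third power is the difference of these two. Integrating (1.1) gives (2.9).

(ii) Choose $K\ge1$ that bounds $\sum_r\kappa_r$ along the path, and put $b=\kappa^{G,\lambda}$. By (R3), $b_r\le K$ and $b_r\le K\kappa_r^{1-\lambda}$. Suppose $L(b;j)<\infty$ and let $a$ be optimal for it. If $a_r>0$, then $b_r>0$ and $\kappa_r>0$, and
$$(1-\lambda)a_r\log\frac{a_r}{\kappa_r}=a_r\log\frac{a_r}{\kappa_r^{1-\lambda}}-\lambda a_r\log a_r\le a_r\log\frac{a_r}{b_r}+a_r\log K+1.$$
With (2.1), this yields $(1-\lambda)\mathcal L\le\mathcal L_{F-2\lambda G}+C(1+|j|)$, which proves (ii).

For the converse, take $G=F^{\rm sym}$ and $\lambda=1$ in (2.9), use (2.10), and drop the two non-negative integrals. ∎

**Corollary 2.13.** *For every path in $D$ and every $\lambda\in[0,1]$, the FIR inequality holds:*
$$\lambda V(\rho(T))+\int_0^T\mathcal R^\lambda_{F^{\rm sym}}(\rho)\,dt\le\lambda V(\rho(0))+\mathcal J(\rho,j).$$
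*For $\lambda\in[0,1)$, the path solves the rate equation $j_r=\kappa_r(\rho)-\kappa_{\bar r}(\rho)$ if and only if the right-hand side of (1.2) is non-positive.*

*Proof.* Both claims follow from Theorem 2.12, since the rate equation is equivalent to $\mathcal J=0$. ∎

**Remark 2.14.** The range of $\lambda$ cannot be enlarged. At a positive state with equality in (R3) and $G\ne0$, the function $\lambda\mapsto\mathcal R^\lambda_G$ is strictly concave and vanishes at $0$ and $1$. So it is negative outside $[0,1]$.

Reversibility of the network cannot simply be dropped either. For the single reaction $\mathsf A\to\emptyset$ with rate $\rho$, the function $V=\mathbf 1_{\{\rho>0\}}$ is dominated. It jumps along the path $\rho(t)=1-t$, which has finite cost.

## 3 Zero-cost velocity for the antisymmetric L-function

We now take the setting of [PRS24, Sec. 5.2], with $\alpha^r\in\mathbb N_0^{\mathcal X}$ and $\kappa_r(\rho)=c_r\rho^{\alpha^r}$. The *molecularity* of the network is $\max_r|\alpha^r|$, where $|\alpha|=\sum_x\alpha_x$.

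Fix a positive state $\pi$ and put $J_r=\kappa_r(\pi)-\kappa_{\bar r}(\pi)$. Complex balance at $\pi$ means that $J$ is a circulation on the graph of complexes:
$$\sum_{r\in\mathrm R_{\rm fw}}J_r\big(\psi(\alpha^{\bar r})-\psi(\alpha^r)\big)=0\qquad\text{for every function }\psi. \tag{3.1}$$
The quasipotential is then $V(\rho)=\sum_xs(\rho_x\mid\pi_x)$. The cost $\mathcal L_{F^{\rm asym}}=\mathcal L_{F-F^{\rm sym}}$ has rates $\kappa_r(\rho)(\rho/\pi)^{\gamma^r/2}$. Its zero-cost velocity at positive states is therefore
$$u^0(\rho)=\sum_{r\in\mathrm R_{\rm fw}}J_r\,\gamma^r\,(\rho/\pi)^{(\alpha^r+\alpha^{\bar r})/2}. \tag{3.2}$$

Square-root coordinates linearise this flow for independent particles [PRS24, Sec. 4]. We use them in the form $y=\sqrt\rho-\sqrt\pi$. The flow becomes $\dot y=v(y)$ with $v_x=u^0_x/(2\sqrt{\rho_x})$.

**Theorem 3.1.** *Let $m\ge1$. A vector field $v$ arises in this way from a reversible mass-action network of molecularity at most $m$, complex balanced at $\pi$, if and only if*
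$$v=v^{(1)}+\dots+v^{(2m-1)},\qquad y\cdot v^{(1)}(y)\equiv0,\qquad y\cdot v^{(2m-1)}(y)\equiv0,$$
*where each $v^{(n)}$ is a homogeneous polynomial field of degree $n$. The network can be chosen with $\operatorname{Ran}\Gamma=\mathbb R^{\mathcal X}$.*

*Without a bound on the molecularity, one obtains exactly the polynomial fields with $v(0)=0$ and $Dv(0)$ skew-symmetric.*

*Proof.* Write $[f,g]=f\nabla g-g\nabla f$, with gradients in $y$, and put
$$f_\alpha(y)=(\rho/\pi)^{\alpha/2}-1=\prod_x\big(1+y_x/\sqrt{\pi_x}\big)^{\alpha_x}-1.$$
Since $\partial_{y_x}f_\alpha=\alpha_x(1+f_\alpha)/\sqrt{\rho_x}$, formula (3.2) reads
$$v=\tfrac12\sum_{r\in\mathrm R_{\rm fw}}J_r\,[1+f_{\alpha^r},1+f_{\alpha^{\bar r}}]=\tfrac12\sum_{r\in\mathrm R_{\rm fw}}J_r\,[f_{\alpha^r},f_{\alpha^{\bar r}}].$$
The second equality holds because $\sum_{r\in\mathrm R_{\rm fw}}J_r\nabla(f_{\alpha^{\bar r}}-f_{\alpha^r})=0$ by (3.1).

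Conversely, take the complete graph on $\{\alpha:|\alpha|\le m\}$, for which $\operatorname{Ran}\Gamma=\mathbb R^{\mathcal X}$. Any circulation $J$ on it is realised by choosing the rate constants so that $\kappa_r(\pi)=1+\max(J_r,0)$ for all $r\in\mathrm R$. Since $f_0=0$, the unit circulation around $0\to\alpha\to\beta\to0$ gives $v=\frac12[f_\alpha,f_\beta]$.

The $f_\alpha$ with $1\le|\alpha|\le m$ form a basis of the polynomials of degree at most $m$ that vanish at $0$. By bilinearity, the attainable fields are exactly
$$\operatorname{span}\{[y^a,y^b]:\ 1\le|a|,|b|\le m\}. \tag{3.3}$$

It remains to compute this span. The homogeneous fields of degree $n$ are the direct sum, over multi-indices $\nu$ with $|\nu|=n+1$, of the spaces
$$M_\nu=\Big\{\sum_{x\in\operatorname{supp}\nu}\xi_x\,y^{\nu-e_x}e_x:\ \xi\in\mathbb R^{\operatorname{supp}\nu}\Big\}.$$
For a field $v\in M_\nu$ we have $y\cdot v=(\sum_x\xi_x)y^\nu$. If $a+b=\nu$, then $[y^a,y^b]$ lies in $M_\nu$ and has coefficient vector $\xi=\nu-2a$.

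Fix $\nu$ and $k$ with $1\le k\le|\nu|-1$, and let $a$ range over the multi-indices with $a\le\nu$ and $|a|=k$. For distinct $x,x'\in\operatorname{supp}\nu$, choose $a'\le\nu-e_x-e_{x'}$ with $|a'|=k-1$. The choices $a=a'+e_x$ and $a=a'+e_{x'}$ give coefficient vectors that differ by $2(e_{x'}-e_x)$. So the vectors $\nu-2a$ span a space containing the hyperplane $\{\sum_x\xi_x=0\}$. Each of them has coordinate sum $|\nu|-2k$. Their span is therefore this hyperplane if $2k=|\nu|$, and the whole space otherwise.

In (3.3) we need $1\le k\le m$ and $1\le|\nu|-k\le m$, so $2\le|\nu|\le2m$. If $|\nu|\in\{2,2m\}$, only $k=|\nu|/2$ is allowed. Otherwise $k=\min(m,|\nu|-1)$ is allowed and exceeds $|\nu|/2$. This gives the stated description. The last assertion follows by taking $m$ large. ∎

For $m=1$ the theorem returns the rotations found in [PRS24, RS23]. For $m\ge2$ the quadratic part of $v$ is arbitrary.

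**Corollary 3.2.** *Conjecture 2.38 of [PRS24] is false. For every number of species there is a bimolecular complex-balanced network whose velocity $u^0$ cannot be written as $\mathbb J\,D\mathcal E$ with $\mathcal E$ differentiable and $\mathbb J$ skew-symmetric. There is also a trimolecular one for which every continuous conserved quantity on the positive states is constant.*

*Proof.* Take $v_x=y_x^2$, which is attainable with $m=2$. Every orbit starting in the open box $\{0<\rho_x<\pi_x\text{ for all }x\}$ converges to $\pi$. If $u^0=\mathbb J\,D\mathcal E$, then $\mathcal E$ is conserved, so it equals $\mathcal E(\pi)$ on this box. Then $u^0=0$ there, a contradiction.

For the last claim take $v=-|y|^2y$, with $|y|$ the Euclidean norm. This field is attainable with $m=3$, and every positive orbit converges to $\pi$. ∎

In the second example the antisymmetric flow is itself a gradient flow, namely that of $|y|^4/4$. Much more can occur.

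**Corollary 3.3.** *Let $K$ be a compact set of positive states with $\pi\notin K$, and let $k\in\mathbb N$. Every smooth vector field defined near $K$ is a $C^k(K)$-limit of velocities (3.2).*

*Proof.* Write the field as $X(y)$ in the coordinates $y$. By the Weierstrass theorem, approximate $X/|y|^2$ in $C^k$ by polynomial fields $q$. The fields $|y|^2q$ are attainable by Theorem 3.1. ∎

So any behaviour that persists under $C^1$-small perturbations occurs in antisymmetric flows, including hyperbolic sinks, limit cycles and horseshoes.

A conservative flow is recovered if the tilt depends on the state. The next statement holds for any network of Section 2. Let $u_\lambda$ be the zero-cost velocity of $\mathcal L_{F-2\lambda F^{\rm sym}}$, so that the antisymmetric flow is $u_{1/2}$.

**Proposition 3.4.** *Let $V$ be differentiable at a positive state $\rho$, with gradient $p\in\operatorname{Ran}\Gamma\setminus\{0\}$ and $\mathcal H(\rho,\Gamma^{\mathsf T}p)=0$. There is exactly one $\lambda_*=\lambda_*(\rho)$ with $p\cdot u_{\lambda_*}=0$. It lies in $(0,1)$ and maximises $\mathcal R^\lambda_{F^{\rm sym}}(\rho)$. Moreover,*
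$$u_{\lambda_*}=\mathbb J\,p,\qquad \mathbb J=\frac{u_{\lambda_*}\otimes p-p\otimes u_{\lambda_*}}{|p|^2}.$$

*Proof.* We have $u_\lambda=\sum_r\gamma^r\kappa_re^{\lambda\gamma^r\cdot p}$ and $\mathcal R^\lambda_{F^{\rm sym}}=\sum_r\kappa_r(1-e^{\lambda\gamma^r\cdot p})$. The latter is strictly concave in $\lambda$, vanishes at $0$ and $1$, and has derivative $-p\cdot u_\lambda$. The formula for $u_{\lambda_*}$ follows from $p\cdot u_{\lambda_*}=0$. ∎

This is close in spirit to [GL22], where the averaged field $\int_0^1u_\lambda\,d\lambda$ is shown to conserve $V$.

## 4 Examples

### 4.1 Zero-range processes and complex-balanced networks

Let the $k_r$ be constant and let (3.1) hold at a positive state $\pi$. Put $w_x=\eta_x(\rho_x)/\eta_x(\pi_x)$ and
$$V(\rho)=\sum_x\int_{\pi_x}^{\rho_x}\log\frac{\eta_x(z)}{\eta_x(\pi_x)}\,dz,\qquad\overleftarrow\kappa_r(\rho)=\kappa_{\bar r}(\pi)\,w^{\alpha^r}.$$
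The function $V$ is differentiable along each face, with gradient $\log w$ there. So (R1) and (R2) hold. Taking $\psi(\alpha)=w^\alpha$ in (3.1) gives equality in (R3), which at positive states is the equation $\mathcal H(\rho,\Gamma^{\mathsf T}dV)=0$. By Proposition 2.3, $V$ is dominated on the simplex of $\pi$.

Theorem 2.12 therefore applies, with
$$\kappa_r^{F^{\rm sym},\lambda}=\kappa_r(\pi)\,w^{(1-\lambda)\alpha^r+\lambda\alpha^{\bar r}},\qquad\kappa_r^{F^{\rm asym},\lambda}=\kappa_r(\pi)^{1-\lambda}\kappa_{\bar r}(\pi)^\lambda\,w^{\alpha^r}.$$
These are the rates in [PRS24, Secs. 5.1 and 5.2], extended continuously to the boundary. The decompositions computed there thus hold globally in time.

### 4.2 A quasipotential with a kink

With $V$ as above and $\ell>0$, the function $\min(V,\ell)$ is dominated. It is not differentiable at a positive state $\mu$ with $V(\mu)=\ell$ and $dV(\mu)\ne0$, and a path may consist entirely of such states.

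The only blow-up at $\mu$ is $y\mapsto\min(dV\cdot y,0)$. Hence $\Lambda(\mu)=\ker dV\times\{0\}$ and $P(\mu)=\mathbb R\,dV$. The construction (2.6) gives $p(\mu)=\lambda_*(\mu)\,dV(\mu)$, with $\lambda_*$ from Proposition 3.4. The inequality (R3) is strict at such states.

### 4.3 Two small counterexamples to the conjecture

*One species.* Give the reactions $\emptyset\to\mathsf A\to2\mathsf A\to\emptyset$ rate constant $2$, and their reverses rate constant $1$. The network is complex balanced at $\pi=1$, and (3.2) gives
$$u^0(\rho)=\rho^{1/2}+\rho^{3/2}-2\rho=\sqrt\rho\,(1-\sqrt\rho)^2.$$
In one dimension every skew-symmetric operator is zero. So the conjecture fails here whatever regularity is asked of $\mathcal E$.

*Deficiency zero.* Consider the triangle $\emptyset\rightleftharpoons2\mathsf A\rightleftharpoons\mathsf A+\mathsf B\rightleftharpoons\emptyset$. It is complex balanced for all positive rate constants: choose $\pi$ so that $(1,\pi_{\mathsf A}^2,\pi_{\mathsf A}\pi_{\mathsf B})$ is stationary for the three-state chain with those rates. We show that the conjecture fails whenever detailed balance fails, that is, whenever the cycle current $J$ is non-zero.

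With $z=\sqrt{\rho/\pi}$, equation (3.2) becomes
$$2\pi_{\mathsf A}\dot z_{\mathsf A}=J\big(2z_{\mathsf A}-(1+z_{\mathsf A}^2)z_{\mathsf B}\big),\qquad2\pi_{\mathsf B}\dot z_{\mathsf B}=Jz_{\mathsf A}(z_{\mathsf A}^2-1).$$
Put $\omega=\sqrt{\pi_{\mathsf A}/\pi_{\mathsf B}}$, $z_{\mathsf A}=e^\xi$ and $z_{\mathsf B}=1+\omega\chi$. After dividing the vector field by $J\cosh\xi/\pi_{\mathsf A}$, we obtain
$$\xi'=-\omega\chi+f(\xi),\qquad\chi'=\omega\xi+g(\xi),$$
where $f(\xi)=\operatorname{sech}\xi-1$ and $g(\xi)=\omega(e^{2\xi}\tanh\xi-\xi)$.

For a system of this form with $f,g=O(\xi^2)$, the radial normal form is $\varrho'=a\varrho^3+O(\varrho^4)$, where $16a=f'''(0)-f''(0)g''(0)/\omega$ [GH83, (3.4.11)]. Here $f''(0)=-1$, $f'''(0)=0$ and $g''(0)=4\omega$, so $a=\frac14$.

Hence all orbits near $\pi$ converge to $\pi$, forwards in time if $J<0$ and backwards if $J>0$. Every continuous conserved quantity is constant near $\pi$. This excludes $u^0=\mathbb J\,D\mathcal E$ as in Corollary 3.2.

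## 5 Conclusion and discussion

For the networks considered here, the decompositions of [PRS24] hold along all paths of finite cost precisely when the quasipotential is dominated. Their antisymmetric part is in general not Hamiltonian. For complex-balanced mass action its linearisation at the steady state is a rotation, but its higher-order terms can be arbitrary.

*Limits of the decomposition theorem.* The proof uses finite dimension and two-way reactions. We do not treat lattice gases, or weakly reversible networks, for which $F$ is undefined. We also do not know whether Theorem 2.12(ii) extends to $\lambda=1$ for all three forces.

*Conservative parts.* Proposition 3.4 restores a conserved energy, but we make no claim about the Jacobi identity for that $\mathbb J$. The associated power $\lambda_*(\rho)\frac d{dt}V(\rho)$ also need not be a total derivative. Whether some other tilt can give both an exact power and a Hamiltonian flow remains open.
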